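\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Many-body Hardy operators]{On Sobolev norms involving many-body Hardy operators:\\ higher order stability of relativistic matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=T+\alpha V$ be the Hamiltonian of $N$ pseudo-relativistic electrons and $K$ nuclei. We prove that $\|H^{s/2}u\|$ is comparable to $\|T^{s/2}u\|+\||V|^{s/2}u\|$, with constants independent of $N$, $K$, the nuclear positions and any magnetic field, for exactly the same powers $s$ as for one electron and one nucleus. At the physical value of $\alpha$ this covers all subcritical charges, and at the critical charge no uniform bound holds. The case $s=1$ is stability of matter. We also prove a version of Kato's bound for nonrelativistic matter that is uniform in the particle number.
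\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

\subsection{Setting of the problem}

The energy of $N$ pseudo-relativistic electrons among $K$ fixed nuclei is described by
\begin{equation}\label{eq:H}
H=T+\alpha V,\qquad T=\sum_{i=1}^N|p_i|,\qquad |p|=\sqrt{-\Delta},
\end{equation}
acting on antisymmetric functions. Here $\alpha>0$ is the fine structure constant and
$$
V=\sum_{i<j}\frac1{|x_i-x_j|}-\sum_{i,k}\frac{Z_k}{|x_i-R_k|}+\sum_{k<l}\frac{Z_kZ_l}{|R_k-R_l|}.
$$
Both terms in \eqref{eq:H} scale like an inverse length, and for $N=K=1$ one obtains the Hardy operator $|p|-Z\alpha/|x|$.

Frank, Merz and Siedentop \cite{FMS} showed that the powers of this one-body operator generate the ordinary Sobolev norms, up to an order determined by the coupling constant. Frank and Merz \cite{FM} proved the counterpart in a half-space. Many-electron systems are a principal motivation of both papers, but their theorems concern a single particle.

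Here we settle the question for the many-body operator itself. Since $H$ models matter in bulk, the constants should not depend on the size of the system. In the lowest order this is the problem of stability of relativistic matter, whose solution gives $T\leq CH$. We determine all $s$ for which $T^s\leq CH^s$ holds in this uniform sense.

\subsection{Main result}

\subsubsection*{Definition of the operators}

We allow more general kinetic energies. Let $\Omega\subset\R^3$ be open. We call a nonnegative selfadjoint operator $h$ in $L^2(\Omega)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
|e^{-th}f|\leq e^{-t|p|}|f|\qquad\text{for all } f\in L^2(\Omega),\ t>0,
\end{equation}
where functions are extended by zero to $\R^3$. There are two main examples.
\begin{enumerate}
\item[(i)] $h=\sqrt{(-i\nabla+\mathbf A)^2+m^2}$ with $m\geq0$ and $\mathbf A\in L^2_{\rm loc}(\R^3;\R^3)$. This is admissible by the diamagnetic inequality and subordination.
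\item[(ii)] The half-space Hardy operators $L_\lambda^{(1)}$ of \cite{FM} with $\lambda\geq1/\pi$, that is, the Dirichlet restriction of $|p|$ to $\R^3_+$ plus the potential $(\lambda-1/\pi)/x_3$.
\end{enumerate}

From now on $T=T_N=\sum_{i=1}^Nh_i$ in $\bigwedge^NL^2(\Omega;\mathbb C^q)$ with an admissible $h$, and $H=H_N=T+\alpha V$. We assume that $N,K\geq1$, that the points $R_k\in\R^3$ are distinct and that $1\leq Z_k\leq Z$. Our hypothesis is \emph{strict stability}: for some $\epsilon_0>0$,
\begin{equation}\label{eq:S}
H_n\geq\epsilon_0T_n\qquad\text{for } 1\leq n\leq N.
\end{equation}
By \eqref{eq:adm} and Kato's inequality we have $|x-z|^{-1}\leq\frac\pi2h$. Hence, under \eqref{eq:S}, the form of $H$ is closed on $\dom T^{1/2}$ and defines a selfadjoint operator.

Frank, Lieb and Seiringer \cite{FLS1} proved that
$$
V\geq-\max\{66.5\,q,\ \pi Z/2\}\sum_i|-i\nabla_i+\mathbf A(x_i)|
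$$
on antisymmetric functions. Therefore, in examples (i) and (ii),
\begin{equation}\label{eq:phys}
\text{\eqref{eq:S} holds with $\epsilon_0=\epsilon_0(q,\alpha,Z)$ whenever } Z\alpha<2/\pi\ \text{ and }\ q\alpha<1/66.5.
\end{equation}
For $q=2$ and the physical value $\alpha\approx1/137$, this covers every subcritical charge.

\subsubsection*{Definition of the exponent $\sigma$}

For $0<a<2$ one has, in $\R^3$,
\begin{equation}\label{eq:Psi}
|p|\,|x|^{-a}=\Psi(a)|x|^{-a-1},\qquad \Psi(a)=(1-a)\tan\frac{\pi a}2=\Psi(2-a).
\end{equation}
The function $\Psi$ increases strictly from $0$ to $2/\pi$ on $(0,1]$; see \cite{FLS2,FMS}. For $Z\alpha<2/\pi$ we define $\sigma\in(0,1)$ by
\begin{equation}\label{eq:sigma}
\Psi(\sigma)=Z\alpha.
\end{equation}
Note that $\sigma<1/2$ if and only if $Z\alpha<1/2$.

\subsubsection*{Notation}

The constants $c$, $C$ and those implicit in $\lesssim$ and $\sim$ depend only on $q,\alpha,Z,\epsilon_0$ and $s$, unless further parameters are indicated. \emph{They do not depend on $N$, $K$, $R_k$, $Z_k$, $\Omega$ or $h$.} The symbols $\wedge$ and $\vee$ denote minimum and maximum. The form of an operator $A$ is written $A[\psi,u]$, and $A[u]:=A[u,u]$. For a function $f$ we put $\langle f\rangle_u:=\int f|u|^2$. We set $\|Au\|=\infty$ if $u\notin\dom A$.

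\subsubsection*{Main result -- Equivalence of Sobolev norms}

\begin{theorem}\label{main}
Let $Z\alpha<2/\pi$, assume \eqref{eq:S} and let $\sigma$ be given by \eqref{eq:sigma}.
\begin{enumerate}
\item If $0<s<3-2\sigma$, then $\dom H^{s/2}=\dom T^{s/2}$ and, for all $u$,
$$
\|T^{s/2}u\|+\||V|^{s/2}u\|\lesssim\|H^{s/2}u\|.
$$
\item If $0<s<3$, then, for all $u$,
$$
\|H^{s/2}u\|\lesssim\|T^{s/2}u\|+\||V|^{s/2}u\|.
$$
\end{enumerate}
\end{theorem}

By \eqref{eq:phys}, the theorem is unconditional for physical parameters. It is also optimal. Proposition \ref{opt} shows that, for $h=|p|$, a uniform bound as in part (1) forces strict stability, $Z\alpha<2/\pi$ and $s<3-2\sigma$. In particular, there is no uniform bound at $Z\alpha=2/\pi$, although the one-body bound holds there for $s<1$ \cite{FMS}. The potential is needed in part (2), since $N$ unscreened electrons at unit density have $T\sim N$ and $V\sim N^{5/3}$.

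The following consequences are immediate.

\begin{corollary}
Under the assumptions of Theorem \ref{main}, let $0<s<3-2\sigma$.
\begin{enumerate}
\item[(a)] If $Z\alpha<1/2$, then $\dom H=\dom T$ and $\|Hu\|\sim\|Tu\|+\|Vu\|$. In particular, for physical $q$ and $\alpha$ and $h=\sqrt{-\Delta+m^2}$, the Hamiltonian of every molecule with $Z_k\leq68$ is selfadjoint on the antisymmetric functions in $H^1$, whatever the number of electrons.
\item[(b)] For all $t\in\R$, $\|T^{s/2}e^{-itH}u\|\lesssim\|T^{s/2}u\|+\||V|^{s/2}u\|$.
\item[(c)] For all $E,\tau>0$, $\|\one_{T>\tau}\one_{H\leq E}\|^2\lesssim(E/\tau)^s$.
\end{enumerate}
\end{corollary}

Theorem \ref{main} rests on two inequalities of Hardy type. To state them, let $y_1,\dots,y_{N+K}$ be the positions of all particles, electrons and nuclei alike, and put
$$
d_a:=\min_{b\neq a}|y_a-y_b|,\qquad d_*:=\min_ad_a,\qquad \cN:=\sum_a\frac1{d_a},\qquad G:=|V|+\cN.
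$$
The function $G$ will be our Hardy weight. We also need the numbers $D_k:=\min_{l\neq k}|R_k-R_l|$ and $\cD:=\sum_kD_k^{-1}$. An empty minimum equals $\infty$. Clearly $\cD\leq\cN$ and $1/d_*\leq\cN\leq G$.

\begin{theorem}[Generalized Hardy inequality]\label{gen}\
\begin{enumerate}
\item[(a)] Under the assumptions of Theorem \ref{main}, if $0<s<3-2\sigma$, then $\|G^{s/2}u\|\lesssim\|H^{s/2}u\|$ for all $u$.
\item[(b)] If $0<s<3$, then $\|\cN^{s/2}u\|\lesssim\|(T+\cD)^{s/2}u\|$ for all $u$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Reversed Hardy inequality]\label{rev}
Assume \eqref{eq:S} and let $0<s<3$. If $(A,B)$ is either $(T,H)$ or $(H,T)$, then, for all $u$,
$$
\|B^{s/2}u\|\lesssim\|A^{s/2}u\|+\|G^{s/2}u\|.
$$
\end{theorem}

There is a nonrelativistic companion with a much simpler proof. It combines Kato's theorem \cite{Ka} with the stability theorem of Dyson and Lenard \cite{DyL}.

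\begin{theorem}\label{nonrel}
Let $\mathsf T=\sum_i(-\Delta_i)$. For all $u\in\bigwedge^NL^2(\R^3;\mathbb C^q)$ of class $H^2$,
$$
\|\mathsf Tu\|+\|Vu\|\leq C_{q,Z}\big(\|(\mathsf T+V)u\|+(N+K)\|u\|\big).
$$
\end{theorem}

\subsection{Background and motivation}

The comparison of Sobolev norms for Hardy operators goes back to Killip, Miao, Visan, Zhang and Zheng \cite{KMVZZ}, who treated $-\Delta+\lambda|x|^{-2}$. The result closest to ours is \cite[Theorem 1.1]{FMS}. It contains Theorem \ref{main} for $N=K=1$, $h=|p|$ and $s\leq2$. The division into a generalized and a reversed Hardy inequality is taken from there and from \cite{FM}. The theory has since been extended to $L^p$, both in the whole space \cite{BD} and in the half-space \cite{BM}, and to spectral multipliers \cite{Me}. All of this concerns one-body operators.

Stability of relativistic matter was proved by Conlon \cite{Co}, by Fefferman and de la Llave \cite{FdL} and, up to the critical charge, by Lieb and Yau \cite{LY}. Magnetic fields were included up to that charge in \cite{FLS1,FLS2}; see also the book \cite{LS}. These results control expectation values. By operator monotonicity they give $T^s\lesssim H^s$ for $s\leq1$, but they give no information for $s>1$. Perturbation theory is not available either: when $\alpha$, $N$ and $Z$ are too large, $\alpha V$ is not a small operator perturbation of $T$, and one has had to work with $H$ as a form; see the discussion in \cite{FS}.

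Bounds on powers of many-body Hamiltonians are a standard tool for mean-field limits, following Erd\H os and Yau \cite{EY} and Elgart and Schlein \cite{ES}. There the coupling is of order $1/N$ and the Coulomb singularity is regularized. For $N$ nonrelativistic particles with the true Coulomb interaction and no symmetry assumption, Fang, Wu and Soffer \cite{FWS} obtain $\|\mathsf Tu\|\lesssim N^{3/2}\|(\mathsf T+V)u\|+N^3\|u\|$. We know of no earlier bound of order $s>1$ for Coulomb matter that is uniform in the size of the system.

\subsection{Method of proof and organization of the paper}

The proofs in \cite{KMVZZ,FMS,FM} start from pointwise heat kernel bounds. Such bounds see neither the Pauli principle nor screening, and both are needed for uniformity in $N$ and $K$. We use weighted energy estimates in the spirit of Agmon \cite{Ag} instead, with powers of $G$ as weights.

The main new point is Lemma \ref{gamma}. It says that the nonlocal squared gradient of $G$ is bounded by $G^2/d_*$, whatever the number of particles. (Gradient conditions on potentials are classical in the theory of separation of Schr\"odinger operators \cite{EG}.) Localization errors are therefore negligible unless a single pair of particles carries a fixed fraction of $G$. In this way all moments of $G$ are controlled by those of $1/d_*$.

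To estimate the latter we freeze one or two electrons, an idea that goes back to \cite{HO}. Stability of the remaining system absorbs the field that it generates. What is left is a one-body weighted Hardy inequality, whose constant produces the threshold $3-2\sigma$.

Section \ref{s:kin} deals with the kinetic energy and Section \ref{s:el} with electrostatics. Section \ref{s:form} treats $s=1$ by known methods. Theorems \ref{gen} and \ref{rev} are proved in Sections \ref{s:gen} and \ref{s:rev}. Section \ref{s:main} contains the proof of Theorem \ref{main} and of its optimality, and the appendix that of Theorem \ref{nonrel}.

\section{Commutator bounds and a weighted Hardy inequality}\label{s:kin}

By \eqref{eq:adm}, $e^{-th}$ has a hermitian kernel $k_t$ satisfying
$$
|k_t(x,y)|\leq P_t(x-y):=\frac{t}{\pi^2(t^2+|x-y|^2)^2}.
$$
For $X=(x_1,\dots,x_N)$, let $X^{i,y}$ be the configuration in which $x_i$ is replaced by $y$. For a function $f$ on $\R^{3N}$ we define
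$$
\Gamma(f)(X):=\sum_{i=1}^N\int_{\R^3}\frac{|f(X^{i,y})-f(X)|^2}{|y-x_i|^4}\,dy.
$$
No symmetry is assumed in the next lemma. Inequality \eqref{eq:ims} is a version of the localization formula of \cite{LY,FLS1}.

\begin{lemma}\label{comm}
Let $f$ and $\omega>0$ be real, bounded Lipschitz functions on $\R^{3N}$, and let $u,\psi\in\dom T^{1/2}$. Then $fu\in\dom T^{1/2}$ and
\begin{align}
T[fu]&\leq2\|f\|_\infty^2T[u]+\langle\Gamma(f)\rangle_u,\label{eq:leib}\\
T[fu]-\re T[f^2u,u]&\leq\langle\Gamma(f)\rangle_u,\label{eq:ims}\\
|T[f\psi,u]-T[\psi,fu]|^2&\lesssim T[\psi]\langle\Gamma(f)\rangle_u+\langle\omega^{-2}\Gamma(f)\rangle_\psi\big(T[\omega u]+\langle\Gamma(\omega)\rangle_u\big).\label{eq:comm}
\end{align}
The left sides of \eqref{eq:ims} and \eqref{eq:comm} are unchanged if $T$ is replaced by $H$.
\end{lemma}

\begin{proof}
The forms of $T^{(t)}:=t^{-1}\sum_i(1-e^{-th_i})$ increase to that of $T$ as $t\downarrow0$. It is therefore enough to prove the bounds for $T^{(t)}$.

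On triples $(i,X,y)$ consider the measure $d\nu=t^{-1}|k_t(x_i,y)|\,dy\,dX$, summed over $i$. It is invariant under the exchange of $X$ and $X^{i,y}$. For multipliers write $f'=f(X^{i,y})$, and for wave functions write $u'=(k_t/|k_t|)(x_i,y)\,u(X^{i,y})$. The exchange turns $\overline\psi u'$ into $\overline{\psi'}u$. We have
$$
T^{(t)}[\psi,u]=\frac Nt\langle\psi,u\rangle-\int\overline\psi u'\,d\nu,\qquad
T^{(t)}[u]=\frac12\int|u-u'|^2d\nu+\langle b_t\rangle_u,
$$
with a function $b_t$ that is nonnegative because $\int|k_t(x,y)|\,dy\leq1$. Moreover,
$$
\int(f-f')^2|u'|^2d\nu=\int(f-f')^2|u|^2d\nu\leq\langle\Gamma(f)\rangle_u.
$$
Now \eqref{eq:leib} follows from $fu-f'u'=f'(u-u')+(f-f')u$. The left side of \eqref{eq:ims} equals $\frac12\int(f-f')^2\re\overline uu'\,d\nu$, which gives \eqref{eq:ims}. Finally,
$$
T^{(t)}[f\psi,u]-T^{(t)}[\psi,fu]=\frac12\int(f-f')\Big(\overline\psi(u-u')-\overline{(\psi-\psi')}\,u\Big)d\nu.
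$$
We insert $u-u'=\omega^{-1}\big((\omega u-\omega'u')-(\omega-\omega')u'\big)$ and obtain \eqref{eq:comm} by Cauchy--Schwarz.
\end{proof}

Throughout the paper we set $v(x):=(1+|x|^2)^{-2}$. The next lemma is proved by a ground state substitution as in \cite{FLS2}, but with two different functions.

\begin{lemma}\label{weight}
Let $0<\beta<2$, $0<\rho\leq1$ and $0<\epsilon\leq\rho/8$. There is a radial Lipschitz function $w$ with
\begin{equation}\label{eq:wsize}
\one_{|x|\leq\rho/2}\,(|x|\vee\epsilon)^{-\beta}\leq w(x)\leq\one_{|x|<\rho}\,(|x|\vee\epsilon)^{-\beta}
\end{equation}
such that, for all $z\in\R^3$ and $f\in\dom h^{1/2}$,
$$
\re h[w(\cdot-z)f,f]\geq\int\Big(\Psi(1-\tfrac\beta2)\frac{w}{|\cdot|}-C_{\beta,\rho}(w+v)\Big)(x-z)\,|f(x)|^2dx.
$$
The constant does not depend on $\epsilon$.
\end{lemma}

\begin{proof}
We may take $z=0$. Let $a=1-\beta/2$. Let $0\leq\zeta\leq1$ be smooth, radial, supported in $\{|x|<\rho\}$ and equal to $1$ for $|x|\leq\rho/2$. Put
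$$
g_1:=|x|^{-a}+1-\zeta,\qquad g_2:=\zeta\,\big(|x|^{a-2}\wedge\epsilon^{-\beta}|x|^{-a}\big),\qquad w:=g_2/g_1.
$$
Then $g_1\geq1$, $w$ is Lipschitz and \eqref{eq:wsize} holds. With $F=|f|/g_1$,
$$
|\langle wf,e^{-th}f\rangle|\leq\iint P_t(x-y)g_2(x)g_1(y)\,\frac{F(x)^2+F(y)^2}2\,dx\,dy.
$$
Writing $I_tg:=t^{-1}(g-P_t*g)$, we deduce
\begin{equation}\label{eq:gs}
t^{-1}\re\langle wf,(1-e^{-th})f\rangle\geq\int\frac{w\,I_tg_1+I_tg_2}{2g_1}\,|f|^2dx.
\end{equation}
By \eqref{eq:Psi}, for $0<b<2$,
$$
I_t|x|^{-b}=\Psi(b)\,t^{-1}\int_0^tP_\tau*|x|^{-b-1}\,d\tau.
$$
This is nonnegative and tends to $\Psi(b)|x|^{-b-1}$ as $t\to0$. Also, $|I_t\zeta|\leq C$.

Let $0<|x|\leq\rho/2$. One of the functions $|\cdot|^{a-2}$ and $\epsilon^{-\beta}|\cdot|^{-a}$, call it $g$, agrees with $g_2$ at $x$. Since $g\geq g_2$ everywhere, $I_tg_2(x)\geq I_tg(x)$. Hence the quotient in \eqref{eq:gs} is at least $-Cw$. As $\Psi(2-a)=\Psi(a)$, its lower limit as $t\to0$ is at least $\Psi(a)w/|x|-Cw$.

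Let $|x|>\rho/2$. The function $g_2$ is supported in the unit ball. Uniformly in $\epsilon$, it is bounded in $L^1$ and in $C^2(\{|x|\geq\rho/4\})$. Hence
$$
|I_tg_2(x)|\leq\int\frac{|2g_2(x)-g_2(x+y)-g_2(x-y)|}{|y|^4}\,dy\leq Cv(x).
$$
So the quotient is at least $-C(w+v)$, and in this region $w/|x|\leq Cw$. Fatou's lemma completes the proof.
\end{proof}

\section{Electrostatic bounds}\label{s:el}

In this section the points $y_a$ are fixed and distinct. Put $z_a=1$ for electrons and $z_a=-Z_k$ for nuclei, so that $V=\sum_{a<b}z_az_b/|y_a-y_b|$. Following Onsager \cite{On}, we smear out the charges. Let $\mu_a$ be the uniform probability measure on the ball $B_{d_a/4}(y_a)$, and let
$$
\mu:=\sum_az_a\mu_a,\qquad\phi:=\mu*|x|^{-1}.
$$
The balls are disjoint, so Newton's theorem gives
\begin{equation}\label{eq:ons}
0\leq\iint\frac{d\mu(x)\,d\mu(y)}{|x-y|}=2V+\frac{24}5\sum_a\frac{z_a^2}{d_a}\lesssim G
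\end{equation}
and
\begin{equation}\label{eq:newton}
0\leq\frac1{|y-y_a|}-(\mu_a*|x|^{-1})(y)\leq\frac{\one_{|y-y_a|<d_a/4}}{|y-y_a|}.
\end{equation}
By \eqref{eq:ons} and the Cauchy--Schwarz inequality for the Coulomb energy,
\begin{equation}\label{eq:avg}
\Big|\frac1{|B_r|}\int_{B_r(y)}\phi\,\Big|\lesssim\sqrt{G/r}\qquad\text{for all } y\in\R^3,\ r>0.
\end{equation}
For an electron $i$ we write $\delta_i(y):=\min_{b\neq i}|y-y_b|$.

\begin{lemma}\label{gamma}
We have
\begin{equation}\label{eq:gamma}
\Gamma(\cN)\lesssim\cN^2/d_*,\qquad\Gamma(V)+\Gamma(G)\lesssim G^2/d_*,
\end{equation}
and
\begin{equation}\label{eq:move}
G(X^{i,y})\lesssim G(X)+1/\delta_i(y).
\end{equation}
\end{lemma}

\begin{proof}
Let $(f,M)$ be either $(V,\sqrt{G/d_*})$ or $(\cN,1/d_*)$, with $M$ evaluated at $X$. In both cases $1/d_*\leq M\leq G$. We claim that
\begin{equation}\label{eq:jump}
|f(X^{i,y})-f(X)|\lesssim
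\begin{cases}M|y-x_i|/d_i&\text{if }|y-x_i|\leq d_i/4,\\ M+1/\delta_i(y)&\text{for all }y.\end{cases}
\end{equation}

\emph{Step 1: proof of \eqref{eq:jump} for $V$.} The density of $|\mu|$ is $\lesssim d_*^{-3}$. By Newton's theorem, $\phi(y)$ differs from its average over $B_{d_*}(y)$ by at most
$$
\int_{B_{d_*}(y)}\frac{d|\mu|(x)}{|x-y|}\lesssim\frac1{d_*}.
$$
Together with \eqref{eq:avg} this gives $\|\phi\|_\infty\lesssim M$. Let $\Phi_i(y):=\sum_{b\neq i}z_b/|y-y_b|$. The potential of $\mu_i$ is $\lesssim1/d_i$, and at most one of the differences \eqref{eq:newton} is nonzero at a given point. Therefore
$$
|\Phi_i(y)|\lesssim M+1/\delta_i(y).
$$
In particular, on $B_{d_i/2}(x_i)$ the function $\Phi_i$ is harmonic and of size $O(M)$. So $|\nabla\Phi_i|\lesssim M/d_i$ on $B_{d_i/4}(x_i)$. Since $V(X^{i,y})-V(X)=\Phi_i(y)-\Phi_i(x_i)$, the claim follows.

\emph{Step 2: proof of \eqref{eq:jump} for $\cN$.} Let $d_b'$ be the nearest neighbor distances in $X^{i,y}$, so that $d_i'=\delta_i(y)$. Let $b\neq i$. If $d_b<d_b'$, then $d_b=|y_b-x_i|$. If $d_b'<d_b$, then $d_b'=|y_b-y|$. A point can be a nearest neighbor of at most $12$ others, because their directions make angles of at least $\pi/3$. Thus $d_b\neq d_b'$ for at most $25$ indices, including $i$. For these,
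$$
d_b\wedge d_b'\geq d_i\wedge\delta_i(y)\qquad\text{and}\qquad|d_b-d_b'|\leq|y-x_i|.
$$
Since $\delta_i(y)\geq3d_i/4$ when $|y-x_i|\leq d_i/4$, the claim follows.

\emph{Step 3: conclusion.} Inequality \eqref{eq:move} is immediate from \eqref{eq:jump}. The points $y_b$ are $d_*$-separated and
$$
\delta_i(y)^{-2}\leq d_*^{-2}+\sum_b\one_{|y-y_b|<d_*}|y-y_b|^{-2}.
$$
Hence $\int_{B_r(x_i)}\delta_i^{-2}\lesssim r^3/d_*^2$ for $r\geq d_*/4$. Summing over dyadic shells gives
$$
\int_{|y-x_i|>d_i/4}\frac{dy}{\delta_i(y)^2|y-x_i|^4}\lesssim\frac1{d_*^2d_i}\leq\frac{M^2}{d_i}.
$$
By \eqref{eq:jump}, the $i$-th term of $\Gamma(f)$ is therefore $\lesssim M^2/d_i$, so $\Gamma(f)\lesssim M^2\cN$. This implies \eqref{eq:gamma}, because $\Gamma(G)\leq2\Gamma(V)+2\Gamma(\cN)$.
\end{proof}

In Section \ref{s:rev} we will use the cut-off functions
\begin{equation}\label{eq:cut}
\omega:=1\wedge G,\qquad\theta:=1\wedge(G-1)_+,\qquad\chi:=1-\theta.
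\end{equation}

\begin{lemma}\label{cutoff}
Each $f\in\{\omega,\theta,\chi V\}$ is Lipschitz and satisfies $|f|\lesssim\omega$ and $\Gamma(f)\lesssim\omega^3$.
\end{lemma}

\begin{proof}
Each $f$ is a Lipschitz function of $(V,G)$ in the sector $|V|\leq G$, vanishes at the origin and is constant for $G\geq2$. This gives $|f|\lesssim\omega$. It also shows that $f$ is Lipschitz on $\R^{3N}$, with a constant that may depend on $N$ and $K$, since $\nabla V$ and $\nabla\cN$ are bounded wherever $G$ is bounded.

By \eqref{eq:gamma}, $\Gamma(f)\lesssim G^3$. It remains to show that $\Gamma(f)(X)\lesssim1$ when $G(X)$ exceeds a large constant. In that case only pairs $(i,y)$ with $G(X^{i,y})<2$ contribute. For such a pair, \eqref{eq:move} with the two configurations interchanged gives $G(X)\lesssim1+1/d_i$, and so $d_i<1/4$.

On the other hand, all distances in $X^{i,y}$ exceed $1/2$. Hence $|y-x_i|>1/4$, and $i$ belongs to every pair that realizes $d_*(X)$. There are at most two such $i$, and therefore $\Gamma(f)(X)\lesssim\int_{|y|>1/4}|y|^{-4}dy$.
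\end{proof}

Finally, let
$$
\Phi(x):=\sum_a\frac{z_a}{|x-y_a|},\qquad U(x):=\sum_k\frac{\one_{|x-R_k|<1}}{|x-R_k|},\qquad\cP:=\sum_{a<b}v(y_a-y_b).
$$

\begin{lemma}\label{sep}
Let $N\geq0$ and assume $\cD\leq1$, so that $|R_k-R_l|\geq2$ for $k\neq l$. Then
$$
\Phi(x)\geq-ZU(x)-C(1+\sqrt G)\qquad\text{and}\qquad\cP\lesssim G.
$$
\end{lemma}

\begin{proof}
The case of a single particle is trivial. Since $|x|^{-1}$ is superharmonic, and harmonic away from the origin, $\Phi(x)+ZU(x)$ is at least the average of $\Phi$ over $B_1(x)$. By \eqref{eq:newton}, $\Phi\geq\phi-Z(1+U)$. The average of $U$ over a unit ball is bounded, so the first claim follows from \eqref{eq:avg}.

The Fourier transform of $v$ is a positive multiple of $e^{-|\xi|}$, and $e^{-|\xi|}\lesssim|\xi|^{-2}$. Hence $\|\mu\|_v^2:=\iint v(x-y)\,d\mu\,d\mu$ defines a norm, and $\|\mu\|_v^2\lesssim G$ by \eqref{eq:ons}. For $a\neq b$ we have $\iint v(x-y)\,d\mu_a\,d\mu_b\sim v(y_a-y_b)$. Let $\mu^-$ be the negative part of $\mu$, which comes from the nuclei. Using $v\leq|x|^{-1}$ for its diagonal terms, we get
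$$
\cP\lesssim\|\mu+2\mu^-\|_v^2\lesssim G+\|\mu^-\|_v^2\lesssim G+\sum_{k\neq l}|R_k-R_l|^{-4}.
$$
Since the balls $B_1(R_l)$ are disjoint, $\sum_{l\neq k}|R_k-R_l|^{-4}\lesssim\int_{|x|>D_k/2}|x|^{-4}dx\lesssim1/D_k$. We conclude with $\cD\leq G$.
\end{proof}

\section{Form bounds}\label{s:form}

The arguments in this section are standard in the theory of stability of matter \cite{FdL,LY,LS}. We give them because we need them for all admissible $h$. For a finite set $Y\subset\R^3$, let $D_y:=\dist(y,Y\setminus\{y\})$ and $\cD(Y):=\sum_{y\in Y}D_y^{-1}$.

\begin{lemma}\label{distance}
For every finite $Y\subset\R^3$ and every $\eta>0$ one has, on antisymmetric functions,
$$
\sum_i\dist(x_i,Y)^{-1}\leq C_\eta T+\eta\cD(Y).
$$
\end{lemma}

\begin{proof}
If $Y$ is a point, this is Kato's inequality. Otherwise consider the disjoint balls $B^y=B_{D_y/2}(y)$. By Kato's inequality, Sobolev extension and scaling,
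$$
\int_{B^y}\frac{|f|^2}{|x-y|}\,dx\lesssim\iint_{B^y\times B^y}\frac{\big||f(x)|-|f(x')|\big|^2}{|x-x'|^4}\,dx\,dx'+\frac1{D_y}\int_{B^y}|f|^2dx.
$$
By \eqref{eq:adm}, the sum of the double integrals is $\lesssim h[f]$. Let $U_Y(x):=\max_y(|x-y|\vee D_y)^{-1}$. Outside the balls, $\dist(x,Y)^{-1}\leq2U_Y$. Thus
$$
\dist(x,Y)^{-1}\lesssim h+U_Y,\qquad\int U_Y^4\,dx\lesssim\cD(Y).
$$
Next, $\|\one_{h\leq E}\|_{2\to\infty}\leq e\|e^{-h/E}\|_{2\to\infty}\lesssim E^{3/2}$. Rumin's argument \cite{Ru} therefore shows that the density $\varrho$ of a normalized antisymmetric $u$ satisfies
$$
T[u]\geq\int\!\!\int_0^\infty\big(\sqrt{\varrho}-CE^{3/2}\big)_+^2\,dE\,dx\gtrsim\int\varrho^{4/3}dx.
$$
Young's inequality applied to $\int\varrho\,U_Y$ finishes the proof.
\end{proof}

Let $S:=\sum_i(\min_k|x_i-R_k|)^{-1}$. If all nuclei have charge $Z$, then Baxter's inequality, in the form due to Lieb and Yau, gives $V\geq\frac{Z^2}8\cD-(2Z+1)S$; see \cite[Theorem 5.4]{LS}. For general charges we use the convexity argument of \cite{DaL}. Keep each nucleus independently with probability $Z_k/Z$ and give it charge $Z$. The expectation of the resulting potential is $V$. A nucleus and its nearest nucleus both survive with probability at least $Z^{-2}$. Hence
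\begin{equation}\label{eq:baxter}
V\geq\tfrac18\cD-(2Z+1)S.
\end{equation}

\begin{proposition}\label{form}
We have $\cN\lesssim T+\cD$. If \eqref{eq:S} holds, then $G_n\lesssim H_n$ for $0\leq n\leq N$, where $G_n$ denotes the function $G$ for $n$ electrons.
\end{proposition}

\begin{proof}
Let $\cN_e:=\cD(\{x_1,\dots,x_N\})$. Following L\'evy-Leblond \cite{LL}, split the electrons into two groups by independent fair coin tosses. Apply Lemma \ref{distance} to the first group, taking for $Y$ the positions of the second. Then $\cD(Y)\leq\cN_e$, and averaging gives $\frac14\cN_e\leq C_\eta T+\eta\cN_e$. Since $\cN_e$ is form bounded by Kato's inequality, we conclude that $\cN_e\lesssim T$.

The electrons contribute at most $\cN_e+S$ to $\cN$. If the nearest neighbor of $R_k$ is at distance less than $D_k/2$, then it is an electron whose unique nearest nucleus is $R_k$. So the nuclei contribute at most $2\cD+S$. Lemma \ref{distance} now gives $\cN\lesssim T+\cD$.

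By \eqref{eq:baxter} and Lemma \ref{distance},
\begin{equation}\label{eq:VD}
V\geq\tfrac1{16}\cD-CT.
\end{equation}
Under \eqref{eq:S} we have $T\lesssim H$ and $\alpha V\leq H$. Hence $\cD\lesssim H$ and $\cN\lesssim H$. Finally, $|V|\leq V+C\cN$ by \eqref{eq:ons}. The same argument applies to every $n\leq N$.
\end{proof}

\section{Proof of the generalized Hardy inequality (Theorem \ref{gen})}\label{s:gen}

A dilation of $\R^3$ maps an admissible operator to a multiple of an admissible operator. It multiplies $T$, $V$, $H$, $G$ and $\cD$ by a common factor, and it preserves \eqref{eq:S}. This is what we mean by \emph{scaling} below.

\begin{proof}[Proof of Theorem \ref{gen}]
Steps 1 to 4 prove part (a), and Step 5 proves part (b).

\emph{Step 1: reduction.} It suffices to show that, for $1<s<3-2\sigma$,
\begin{equation}\label{eq:spec}
\|G^{s/2}\one_{H\leq E}\|\lesssim E^{s/2}\qquad\text{for all }E>0.
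\end{equation}
Indeed, $H$ is injective by Proposition \ref{form}, so $u=\sum_{l\in\mathbb Z}u_l$ with $u_l=\one_{2^l<H\leq2^{l+1}}u$. For $0<r<s$, \eqref{eq:spec} gives
$$
2^{jr/2}\|\one_{G\geq2^j}u\|\lesssim\sum_l\big(2^{(j-l)r/2}\wedge2^{(l-j)(s-r)/2}\big)\,2^{lr/2}\|u_l\|.
$$
Young's inequality on $\ell^2(\mathbb Z)$ then yields $\|G^{r/2}u\|\lesssim_r\|H^{r/2}u\|$.

If $\one_{H\leq E}\neq0$, then $\cD\leq CE$ by Proposition \ref{form}. After increasing $E$ by a constant factor and scaling, we may assume
$$
E=1\qquad\text{and}\qquad\cD\leq1.
$$
Let $\Pi=\one_{H\leq1}$. For $f\geq0$, let $\langle f\rangle_\Pi$ be the supremum of $\langle f\rangle_u$ over all $u\in\ran\Pi$ with $\|u\|\leq1$. From now on $u$ is such a vector, and then so is $Hu$. Thus, for every symmetric, bounded Lipschitz function $f\geq0$,
\begin{equation}\label{eq:test}
\re H[fu,u]=\re\langle f^{1/2}u,f^{1/2}Hu\rangle\leq\langle f\rangle_\Pi.
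\end{equation}
We know that $\langle G\rangle_\Pi\lesssim1$, and we must prove that $\langle G^s\rangle_\Pi\lesssim1$.

\medskip
\emph{Step 2: freezing electrons.} Put $\kappa=Z\alpha$. Let $I$ consist of one or two electrons, and let $f\geq0$ be a bounded Lipschitz function of $(x_i)_{i\in I}$. We extend the form of $H$ to functions without symmetry and claim that
\begin{equation}\label{eq:freeze}
\re H[fu,u]\geq\sum_{i\in I}\Big(\re h_i[fu,u]-\big\langle f\,(\kappa U(x_i)+C)\big\rangle_u\Big).
\end{equation}
Let $n=N-|I|$, and let $H_n$, $G_n$ and $\Phi$ refer to the nuclei and the electrons outside $I$. For fixed $(x_i)_{i\in I}$, the function $u$ is antisymmetric in the other variables. We drop the repulsion within $I$ and use Proposition \ref{form} and Lemma \ref{sep}. As forms in the other variables,
\begin{align*}
H-\sum_{i\in I}h_i&\geq H_n+\alpha\sum_{i\in I}\Phi(x_i)\\
&\geq cG_n-C(1+\sqrt{G_n})-\kappa\sum_{i\in I}U(x_i)\geq-C-\kappa\sum_{i\in I}U(x_i).
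\end{align*}
Multiplying by $f$ and integrating over $(x_i)_{i\in I}$ gives \eqref{eq:freeze}.

\medskip
\emph{Step 3: the smallest distance.} We show that
\begin{equation}\label{eq:dmin}
\langle d_*^{-s}\rangle_\Pi\lesssim1+\langle\cP\rangle_\Pi.
\end{equation}
Let $\beta=s-1$. The assumption $s<3-2\sigma$ says precisely that
$$
\gamma:=\Psi(1-\beta/2)-\kappa>0.
$$
Note also that $\gamma<1$, $\kappa<1$ and $\Psi(1-\beta/4)\geq\Psi(1-\beta/2)$.

Fix $\epsilon\leq1/32$. Let $w$, $\tilde w$ and $\hat w$ be the functions from Lemma \ref{weight} with $(\beta,\rho)$ equal to $(\beta,1)$, $(\beta/2,1)$ and $(\beta,1/4)$, respectively. The indices $i,j$ refer to electrons and $k$ refers to nuclei. We abbreviate $r_{ik}=|x_i-R_k|$, $r_{ij}=|x_i-x_j|$, $w_{ik}=w(x_i-R_k)$, and so on. Define
\begin{align*}
W_1&=\sum_{i,k}w_{ik},&W_2&=\sum_k\sum_{i<j}\tilde w_{ik}\tilde w_{jk},&W_3&=\sum_{i<j}\hat w_{ij},\\
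Q_1&=\sum_{i,k}\frac{w_{ik}}{r_{ik}},&Q_2&=\sum_k\sum_{i\neq j}\frac{\tilde w_{ik}\tilde w_{jk}}{r_{ik}},&Q_3&=\sum_{i\neq j}\frac{\hat w_{ij}}{r_{ij}}.
\end{align*}
To each term of $W_1$, $W_2$ and $W_3$ we apply \eqref{eq:freeze}, and then Lemma \ref{weight} in each of its electron variables.

Since $U(x_i)=1/r_{ik}$ when $r_{ik}<1$, we obtain
\begin{align*}
\re H[W_1u,u]&\geq\langle\gamma Q_1-CW_1-C\cP\rangle_u,\\
\re H[W_2u,u]&\geq\Big\langle\gamma Q_2-CW_2-C\sum_k\sum_{i\neq j}v_{ik}\tilde w_{jk}\Big\rangle_u.
\end{align*}
We have $v_{ik}v_{jk}\lesssim v_{ij}(v_{ik}+v_{jk})$, and $\sum_kv_{ik}\lesssim1$ because the nuclei are separated. Also $\tilde w^2\leq w+Cv$. Hence the last sum above is at most
$$
\sum_k\Big(\sum_iv_{ik}\Big)^2+\sum_k\Big(\sum_j\tilde w_{jk}\Big)^2\lesssim\cP+W_1+W_2.
$$

For $W_3$ we obtain
$$
\re H[W_3u,u]\geq\Big\langle\gamma Q_3-\kappa\sum_{i\neq j}\hat w_{ij}\big(U(x_i)-r_{ij}^{-1}\big)-CW_3-C\cP\Big\rangle_u.
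$$
If a term of this sum is positive, then $U(x_i)=1/r_{ik}$ for some $k$ with $r_{ik}<r_{ij}<1/4$. Then $r_{jk}<2r_{ij}<1/2$, and \eqref{eq:wsize} gives $\hat w_{ij}\leq2\tilde w_{ik}\tilde w_{jk}$. So the sum is at most $2Q_2$.

Put $W=W_1+W_2+\frac\gamma4W_3$ and $Q=Q_1+Q_2+Q_3$. Combining the three inequalities and applying \eqref{eq:test} to the symmetric function $W$, we find
$$
\langle Q\rangle_\Pi\lesssim\langle W\rangle_\Pi+\langle\cP\rangle_\Pi.
$$
For every $\eta>0$ we have $W\leq\eta Q+C_\eta\cP$. Indeed, the terms of $W$ that involve a distance less than $\eta$ are bounded by $\eta Q$. Each other term is at most $C_\eta$ and belongs to a pair of particles at distance less than $2$. In $W_2$, at most one $k$ occurs for each pair $i,j$.

Moreover, $\langle Q\rangle_\Pi<\infty$, since $Q\leq C_{\epsilon,N,K}G$. Choosing $\eta$ small, we conclude that $\langle Q\rangle_\Pi\lesssim\langle\cP\rangle_\Pi$, uniformly in $\epsilon$. Since $(d_*\vee\epsilon)^{-s}\leq8^s+Q$, we obtain \eqref{eq:dmin} as $\epsilon\to0$.

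\medskip
\emph{Step 4: the moments of $G$.} For $L>1$ let $g=\varphi(G)$, where $\varphi(\tau)=(1\vee(\tau\wedge L))^{\beta/2}$. The function $g$ is symmetric, bounded and Lipschitz. Since $\varphi$ is nondecreasing and $\varphi(\tau)/\tau$ is nonincreasing, we have $|\varphi(\tau')-\varphi(\tau)|\leq\varphi(\tau)|\tau'-\tau|/\tau$. Thus Lemma \ref{gamma} gives
$$
\Gamma(g)\leq g^2G^{-2}\Gamma(G)\lesssim g^2/d_*.
$$
By Proposition \ref{form}, \eqref{eq:ims} and \eqref{eq:test},
$$
\langle g^2G\rangle_u\lesssim H[gu]\leq\re H[g^2u,u]+\langle\Gamma(g)\rangle_u\lesssim\langle g^2(1+d_*^{-1})\rangle_\Pi.
$$
Let $0<\eta\leq1$. Distinguishing whether or not $1+d_*^{-1}\leq\eta G$, we see that
$$
g^2(1+d_*^{-1})\leq\eta\,g^2G+\eta^{-\beta}(1+d_*^{-1})^s.
$$
Since $\langle g^2G\rangle_\Pi<\infty$, the first term can be absorbed for small $\eta$. Letting $L\to\infty$ and using \eqref{eq:dmin}, we arrive at
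\begin{equation}\label{eq:final}
\langle G^s\rangle_\Pi\lesssim1+\langle\cP\rangle_\Pi.
\end{equation}
By Lemma \ref{sep}, $\langle\cP\rangle_\Pi\lesssim\langle G\rangle_\Pi\lesssim1$. This proves (a).

\medskip
\emph{Step 5: proof of (b).} We repeat the argument with $T+\cD$ in place of $H$, with $\cN$ in place of $G$, and with $\kappa=0$. It suffices to take $2<s<3$. Inequality \eqref{eq:freeze} is now trivial. The other facts used in deriving \eqref{eq:final} become $\cN\lesssim T+\cD$ and $\Gamma(\cN)\lesssim\cN^2/d_*$, which hold by Proposition \ref{form} and Lemma \ref{gamma}. Therefore
$$
\langle\cN^s\rangle_\Pi\lesssim1+\langle\cP\rangle_\Pi,
$$
and the right side is finite because $\cP$ is bounded. Since $v(y_a-y_b)\leq|y_a-y_b|^{-2}\leq(d_ad_b)^{-1}$, we have $\cP\leq\cN^2\leq\eta\cN^s+C_\eta$. Choosing $\eta$ small gives $\langle\cN^s\rangle_\Pi\lesssim1$.
\end{proof}

\section{Proof of the reversed Hardy inequality (Theorem \ref{rev})}\label{s:rev}

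\begin{proof}[Proof of Theorem \ref{rev}]
\emph{Step 1.} Recall the functions \eqref{eq:cut}. We will show that
\begin{equation}\label{eq:dyadic}
\|\one_{1<B\leq2}u\|\lesssim\Lambda:=\|(1\wedge A)^{3/2}u\|+\|\omega^{3/2}u\|.
\end{equation}
By scaling, the same then holds with $A/\tau$, $B/\tau$ and $G/\tau$ for every $\tau>0$. We square, multiply by $\tau^s$ and sum over $\tau\in2^{\mathbb Z}$. This proves the theorem, because $\sum_\tau\tau^s(1\wedge x/\tau)^3\sim x^s$ for $0<s<3$.

Both $A$ and $B$ lie between $cT$ and $T+\alpha G$. Let $u_0=\one_{A\leq1}u$ and $u_1=Au_0$. Then
$$
\|u-u_0\|\leq\Lambda,\qquad\|\omega^{3/2}u_0\|\leq\Lambda,\qquad T[u_1]\lesssim A[u_1]\leq\Lambda^2.
$$
In particular, it suffices to bound $\|\one_{1<B\leq2}u_0\|$.

\medskip
\emph{Step 2.} Let $J:=\|\omega^{1/2}u_1\|$, which is finite, and let $f\in\{\omega,\theta,\chi V\}$. By \eqref{eq:ims} and Lemma \ref{cutoff},
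\begin{equation}\label{eq:r1}
T[fu_0]\lesssim A[fu_0]\leq\re\langle f^2u_0,u_1\rangle+\langle\Gamma(f)\rangle_{u_0}\lesssim\Lambda(\Lambda+J).
\end{equation}
Inserting this into \eqref{eq:comm}, we obtain, for every $\psi$ in the form domain,
\begin{equation}\label{eq:r2}
|A[f\psi,u_0]-A[\psi,fu_0]|^2\lesssim\big(T[\psi]+\langle\omega\rangle_\psi\big)\,\Lambda(\Lambda+J).
\end{equation}
The left side is the same for $B$ as for $A$. Taking $f=\omega$ and $\psi=u_1$ gives
$$
J^2=A[\omega u_1,u_0]\leq A[u_1]^{1/2}A[\omega u_0]^{1/2}+C\Lambda^{1/2}(\Lambda+J)^{3/2}\lesssim\Lambda^{1/2}(\Lambda+J)^{3/2}.
$$
Hence $J\lesssim\Lambda$.

\medskip
\emph{Step 3.} Let $\psi\in\ran\one_{1<B\leq2}$ be normalized. Since $B=A\pm\alpha V$,
$$
B[\psi,u_0]=B[\theta\psi,u_0]+\langle\psi,\chi u_1\rangle\pm\alpha\langle\psi,\chi Vu_0\rangle.
$$
By \eqref{eq:r2} and $\theta\leq\omega^{3/2}$, the first term is at most $\|B\psi\|\,\|\theta u_0\|+C\Lambda\lesssim\Lambda$ in absolute value.

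For the other two terms we use $|\langle\psi,F\rangle|^2\leq B[F]\leq T[F]+\alpha\langle G\rangle_F$, together with the fact that $G\leq2\omega$ where $\chi\neq0$. By \eqref{eq:leib} and $\Gamma(\chi)=\Gamma(\theta)\lesssim\omega$,
$$
B[\chi u_1]\lesssim T[u_1]+J^2\lesssim\Lambda^2.
$$
By \eqref{eq:r1},
$$
B[\chi Vu_0]\lesssim T[\chi Vu_0]+\|\omega^{3/2}u_0\|^2\lesssim\Lambda^2.
$$
Thus $|B[\psi,u_0]|\lesssim\Lambda$. Choosing $\psi$ proportional to $\one_{1<B\leq2}u_0$ proves \eqref{eq:dyadic}.
\end{proof}

\section{Proof of the main result}\label{s:main}

\begin{proof}[Proof of Theorem \ref{main}]
The inequality in part (1) follows from $|V|\leq G$, Theorem \ref{gen}(a) and Theorem \ref{rev} with $(A,B)=(H,T)$.

For part (2), Theorem \ref{rev} with $(A,B)=(T,H)$ and Theorem \ref{gen}(b) give
$$
\|H^{s/2}u\|\lesssim\|T^{s/2}u\|+\||V|^{s/2}u\|+\cD^{s/2}\|u\|.
$$
It remains to show that, for normalized $u$,
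\begin{equation}\label{eq:Ds}
\cD^s\lesssim\|T^{s/2}u\|^2+\||V|^{s/2}u\|^2.
\end{equation}
Let $s\leq1$. By \eqref{eq:baxter}, $\cD^s\lesssim|V|^s+S^s$ pointwise. By Lemma \ref{distance} and operator monotonicity, $S^s\leq C_\eta^sT^s+\eta^s\cD^s$. A small $\eta$ gives \eqref{eq:Ds}. The case $s>1$ follows from the case $s=1$ by Jensen's inequality.

Finally, $|V|\leq C_{N,K}\cN$. So Theorem \ref{gen}(b) and part (2) give $\dom T^{s/2}\subset\dom H^{s/2}$ for $s<3$. For $s<3-2\sigma$, the opposite inclusion is contained in the inequality of part (1).
\end{proof}

We now show that the assumptions in part (1) are necessary.

\begin{proposition}\label{opt}
Let $h=|p|$ on $\R^3$. Fix $q$, $\alpha$ and $Z$ such that $H\geq0$ for all $N,K,R_k,Z_k$, and define $H$ as the Friedrichs extension from $C_c^\infty$. Suppose that, for some $s>0$,
$$
\|T^{s/2}u\|\leq C\|H^{s/2}u\|\qquad\text{for all }u\in\dom H^{s/2},
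$$
with $C$ independent of $N,K,R_k,Z_k$. Then \eqref{eq:S} holds with an $\epsilon_0$ independent of these data. Moreover, $Z\alpha<2/\pi$ and $s<3-2\sigma$.
\end{proposition}

\begin{proof}
By operator monotonicity, the assumption holds for all smaller exponents as well, in particular for $r=s\wedge1$.

Fix the nuclei and a normalized antisymmetric $u\in C_c^\infty$. Translate both by $L,2L,\dots,nL$ in a fixed direction. Let $u_{n,L}$ be the normalized wedge product of the $n$ translates of $u$. It describes $nN$ electrons in the field of $nK$ nuclei.

As $L\to\infty$, the Coulomb interaction between different copies tends to zero. So do the exchange terms in the expectations of $T$ and $T^2$, by the Riemann--Lebesgue lemma. Hence $H[u_{n,L}]\to nH[u]$ and $T[u_{n,L}]\to nT[u]$, and the variance of $T$ converges to $n$ times its variance in $u$. By the inequalities of Chebyshev and Jensen, for large $n$ and then large $L$,
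$$
\tfrac12\big(\tfrac n2T[u]\big)^r\leq\|T^{r/2}u_{n,L}\|^2\leq C\|H^{r/2}u_{n,L}\|^2\leq C\,H[u_{n,L}]^r.
$$
Letting $L\to\infty$ gives $T[u]\leq C'H[u]$, which is \eqref{eq:S}.

Now take $N=K=1$, $Z_1=Z$ and $R_1=0$. Since the constant in Kato's inequality is sharp, \eqref{eq:S} implies $Z\alpha<2/\pi$. If $s\geq3-2\sigma$, then we may assume that $s=3-2\sigma<3$. Let $u=e^{-H}f$ with $0\leq f\in C_c^\infty$ and $f\neq0$. Then $u\in\dom|p|^{s/2}$, so $|x|^{-s/2}u\in L^2$ by Hardy's inequality. But the lower heat kernel bound of \cite{BGJP} (see also \cite[Theorem 2.1]{FMS}) gives $u(x)\geq c_f|x|^{-\sigma}$ for $|x|\leq1$. This is a contradiction, because $s+2\sigma=3$.
\end{proof}

\appendix

\section{Proof of Theorem \ref{nonrel}}

Inequality \eqref{eq:VD} with $h=|p|$, together with $C|p|\leq\frac14p^2+C^2$, gives
\begin{equation}\label{eq:nr}
V\geq\tfrac1{16}\cD-\tfrac14\mathsf T-CN.
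\end{equation}
This remains true for functions that are antisymmetric in all variables but one. To see this, apply Lemma \ref{distance} separately to that variable and to the others.

By density, we may assume that $u\in C_c^\infty$ is normalized. Let $\varrho$ be its one-particle density and put $E=\|(\mathsf T+V)u\|+N+K$. By \eqref{eq:nr}, $\mathsf T[u]+\cD\lesssim E$.

The electron repulsion is superharmonic, so
$$
2\re\langle\mathsf Tu,Vu\rangle=\int V\big(2|\nabla u|^2-\Delta|u|^2\big)\geq2\int V|\nabla u|^2-4\pi Z\sum_k\varrho(R_k).
$$
We apply \eqref{eq:nr} to each $\nabla_iu$ and use $\sum_i\mathsf T[\nabla_iu]=\|\mathsf Tu\|^2$. Expanding $\|(\mathsf T+V)u\|^2$, we find
\begin{equation}\label{eq:nr2}
\tfrac12\|\mathsf Tu\|^2+\|Vu\|^2\leq CE^2+4\pi Z\sum_k\varrho(R_k).
\end{equation}

For $\ell>0$ let $n(x)=\#\{k:|x-R_k|<\ell\}$. The interior estimate $|f(R)|^2\lesssim\int_{B_\ell(R)}(\ell^{-3}|f|^2+\ell|\Delta f|^2)$ and H\"older's inequality give
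$$
\sum_k\varrho(R_k)\lesssim\ell^{-3}\|n\|_{5/2}\|\varrho\|_{5/3}+\ell\|n\|_\infty\|\mathsf Tu\|^2.
$$
At most $2\ell\cD$ nuclei have $D_k<2\ell$, and the balls $B_\ell(R_k)$ around the others are disjoint. Therefore
$$
\|n\|_\infty\leq1+2\ell\cD,\qquad\|n\|_{5/2}\lesssim\ell^{6/5}(K^{2/5}+\ell\cD).
$$
The Lieb--Thirring inequality $\int\varrho^{5/3}\lesssim\mathsf T[u]$ \cite{LS} gives $\|\varrho\|_{5/3}\lesssim E^{3/5}$. With $\ell=\eta E^{-1/2}$ and $\eta\leq1$ we obtain
$$
\sum_k\varrho(R_k)\leq C_\eta E^{\frac9{10}+\frac12+\frac35}+C\eta\|\mathsf Tu\|^2=C_\eta E^2+C\eta\|\mathsf Tu\|^2.
$$
Inserting this into \eqref{eq:nr2} with a small $\eta$ proves the theorem.\qed

\end{document}
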